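\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\sa}{\mathord{\triangleright}}
\newcommand{\se}{\mathord{\triangleleft}}

\title{Unboundedness problems beyond vector addition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
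Czerwi\'nski, Hofman, and Zetzsche showed that for the language of a vector
addition system (VAS), one can compute a regular superset satisfying the same
unboundedness predicates. We extend this theorem to the stack contents of
pushdown VAS, a strictly larger class of languages, and to the branches of
branching VAS. The algorithm uses reachability only as a black box.

We also characterize the languages that have such a regular superset. As a
consequence, it exists for every language in every intersection-closed full
trio that supports amalgamation. Two natural strengthenings are false: (i)~in
such a trio, the superset need not be computable, even if emptiness is
decidable, and (ii)~for input languages of pushdown VAS, even context-free
supersets do not suffice.
\end{abstract}

\section{Introduction}

An unboundedness problem asks whether a language has infinitely many words of
a prescribed form. For example, one may ask whether its words contain
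arbitrarily many factors from a given set, or whether every word occurs as a
factor. For reachability languages of vector addition systems (VAS),
Czerwi\'nski, Hofman, and Zetzsche~\cite{CHZ} solved a whole family of these
problems at once. They axiomatized \emph{unboundedness predicates} and computed,
for each VAS language $L$, a regular $R\supseteq L$ that no such predicate
distinguishes from $L$. We call such a superset an \emph{approximant}. Their
proof inspects Lambert's version of the KLMST decomposition~\cite{Lambert}.

Two developments raise the question of how far this theorem reaches. First,
reachability has been shown decidable for pushdown VAS~\cite{GKM} and for
branching VAS~\cite{BLSreach}. Second, Anand, Schmitz, Sch\"utze, and
Zetzsche~\cite{ASSZ} solved several individual unboundedness problems using
only an emptiness test and a well-quasi-ordering on runs that permits
\emph{amalgamation}. However, they point out that amalgamation does not yield
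the theorem of~\cite{CHZ}: One-counter languages support amalgamation, and
universality of their sets of factors is
undecidable~\cite[Section~4.5]{ASSZ}.

\subparagraph*{Contribution}
We extend the theorem and determine where it stops.
\begin{enumerate}[label=(\roman*)]
\item Regular approximants are computable for the \emph{stack languages} of
pushdown VAS and for the \emph{branch languages} of branching VAS. Both classes
contain the VAS languages, the first one strictly. The proof does not use the
KLMST decomposition.
\item We characterize the languages with a regular approximant. This shows that
amalgamation becomes sufficient once we add closure under intersection: In an
intersection-closed full trio that supports amalgamation, every language has a
regular approximant.
\item One would like (ii) to be effective whenever amalgamation is effective
and emptiness is decidable. We disprove this and give a necessary and
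sufficient condition for effectiveness.
\item One would also like to treat the \emph{input} languages of pushdown VAS,
with context-free languages in place of regular ones. We disprove both the
existence of approximants and the transfer of decidability.
\end{enumerate}

\subparagraph*{Related work}
Baumann et al.~\cite{Baumann} reduce one-dimensional unboundedness predicates
for reversal-bounded counter machines to finite automata, and for such machines
with a stack to pushdown automata. By~(iv), the latter reduction does not
extend to VAS counters. The framework of~\cite{ASSZ} covers pushdown VAS and
yields downward closures and language boundedness, but not arbitrary
predicates. Without counters, stack languages are regular~\cite{Greibach}.

The proof of (i) builds on known techniques. The ordering of runs goes back to
Jan\v{c}ar~\cite{Jancar}. Our analysis of the runs above a fixed run adapts
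arguments of Leroux~\cite{Leroux} and of Leroux and Schmitz~\cite{LS15}, and
our pumping step resembles Lambert's iteration lemma. Nets with infinitely
many, well-quasi-ordered transitions were introduced by Bizi\`ere, Leroux, and
Sutre~\cite{BLSreach}, who use them to follow a branch of a branching VAS. We
extract from these tools finite certificates that can be enumerated until an
inclusion test succeeds, much as ideals are enumerated for downward
closures in~\cite{Zetzsche}. The proof of (ii) is independent of (i). It
staggers two copies of a language, a device familiar from undecidability
proofs~\cite{HH}, and uses this to bound the number of residuals.

\subparagraph*{Organization}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:results} states the
results, and Section~\ref{sec:appl} applies them. We prove (i) in
Section~\ref{sec:proof} and the characterization in Section~\ref{sec:char}.
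The counterexamples are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite and $\Sigma_\eps=\Sigma\cup\{\eps\}$. For
$L\subseteq\Sigma^*$ and $n\ge0$, let $F_n(L)$ consist of all tuples
$(w_1,\ldots,w_n)$ such that $L$ has a word of the form
$x_0w_1x_1\cdots w_nx_n$. Thus $F(L)=F_1(L)$ is the set of factors of $L$. A
\emph{VAS language} is the language of a finite labeled Petri net with an
initial and a final marking. Languages in a class are given by finite
descriptions. A \emph{full trio} is a class effectively closed under rational
transductions. It is \emph{intersection-closed} if it is also effectively
closed under intersection. We write \emph{wqo} for well-quasi-ordering.

\subparagraph*{Pushdown and branching VAS}
A \emph{pushdown VAS} (PVAS) has finitely many states, a stack, and $d$
counters over $\N$. Each of its finitely many rules changes the state, reads an
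element of $\Sigma_\eps$, adds a vector from $\Z^d$ to the counters, and may
push or pop one symbol. Configurations are triples $(q,w,x)$, where $w$ is the
stack from bottom to top and $x\in\N^d$. A run is \emph{accepting} if it leads
from $(q_0,\eps,0)$ to $(q_f,\eps,0)$, for given states $q_0,q_f$. The
\emph{input language} consists of the words read by accepting runs. The
\emph{stack language} at a state $q$ consists of all $w$ such that an accepting
run visits some configuration $(q,w,x)$.

A \emph{branching VAS} (BVAS) has finitely many rules
$(q_1\cdots q_r,a,\delta,q)$ with $r\ge0$, states $q_1,\ldots,q_r,q$, a label
$a\in\Sigma_\eps$, and $\delta\in\Z^d$. A \emph{run} is a finite tree whose
nodes carry a rule and a configuration. A node with the above rule has children
with configurations $(q_1,x_1),\ldots,(q_r,x_r)$, and its own configuration is
$(q,x)$ with $x=\delta+x_1+\cdots+x_r\in\N^d$. The run is \emph{accepting} if
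its root has a given configuration $(q_f,0)$. The \emph{branch language}
consists of the words read from a leaf to the root in accepting runs.

\begin{thm}[\cite{GKM,BLSreach}]\label{thm:reach}
It is decidable whether a given PVAS or BVAS has an accepting run.
\end{thm}

The BVAS in~\cite{BLSreach} have no states. As usual, states can be encoded in
additional counters.

\subparagraph*{Amalgamation}
An \emph{amalgamation system}~\cite{ASSZ} has a set of \emph{runs}, each
carrying a sequence $a_1,\ldots,a_n$ over $\Sigma_\eps$. Its language is the
set of the resulting words $a_1\cdots a_n$. Some subsequence embeddings
$f\colon\rho\to\sigma$ between runs are declared \emph{admissible}. Such an $f$
factorizes the word of $\sigma$ as $G_0(f)a_1G_1(f)\cdots a_nG_n(f)$, where
$a_1,\ldots,a_n$ is the sequence of $\rho$. Admissible embeddings must compose,
and their existence must define a wqo on runs. Moreover, for admissible
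$f\colon\rho\to\sigma$ and $g\colon\rho\to\sigma'$ and each $i\in[0,n]$, there
must be admissible $f'\colon\sigma\to\tau$ and $g'\colon\sigma'\to\tau$ with a
common composite $e=f'\circ f=g'\circ g$ such that
\[ G_i(e)=G_i(f)G_i(g)\quad\text{and}\quad
G_j(e)\in\{G_j(f)G_j(g),\,G_j(g)G_j(f)\}\text{ for all }j. \]
The system is \emph{effective} if its runs are recursively enumerable and their
sequences and admissible embeddings are computable. A class \emph{supports
amalgamation} if each of its languages has such a system. It \emph{supports
effective amalgamation} if an effective one can be computed.

\section{Main results}\label{sec:results}

Following~\cite{CHZ}, a predicate $\pP$ on subsets of $(\Sigma^*)^n$, $n\ge1$,
is an \emph{$n$-dimensional unboundedness predicate} if it satisfies these
axioms:
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item $\pP(S)$ and $S\subseteq S'$ imply $\pP(S')$.
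\item $\pP(S\cup S')$ implies $\pP(S)$ or $\pP(S')$.
\item For $k\ge1$, $\pP(F_n(L_1\cdots L_k))$ implies
$\pP(F_{n_1}(L_1)\times\cdots\times F_{n_k}(L_k))$ for some
$n_1+\cdots+n_k=n$.
\end{enumerate}
We say that $L$ \emph{satisfies} $\pP$ if $\pP(F_n(L))$. An \emph{approximant}
of $L$ is a language $R\supseteq L$ that satisfies the same unboundedness
predicates as $L$, in all dimensions. The main theorem of~\cite{CHZ} says that
regular approximants of VAS languages are computable. Our main result has the
same conclusion.

\begin{thm}\label{thm:main}
Given a stack language of a PVAS or the branch language of a BVAS, one can
compute a regular approximant of it.
\end{thm}

Hence every unboundedness predicate that is decidable for regular languages is
decidable for stack languages and for branch languages.

\begin{rem}
The algorithm calls Theorem~\ref{thm:reach} as an oracle. This is unavoidable,
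since an approximant of $L$ is empty exactly if $L$ is. The existence of the
approximants does not depend on Theorem~\ref{thm:reach}. As the algorithm
works by enumeration, we obtain no complexity bound.
\end{rem}

To say which languages have regular approximants, we need some terminology. A
\emph{pattern} is a tuple $P=(A_1,\ldots,A_k)$, $k\ge1$, of non-empty
languages. Its \emph{product} is $A_1\cdots A_k$, and it \emph{occurs} in $L$
if $A_1\times\cdots\times A_k\subseteq F_k(L)$. A set of patterns \emph{covers}
$L$ if the union of their products includes $L$. A \emph{decomposition} of $L$
is a finite set of patterns that occur in $L$ and cover $L$. Its \emph{size} is
the sum of the lengths of the patterns. Patterns and decompositions are
\emph{regular} if all entries are regular. They are \emph{monoidal} if each
entry is a single letter $\{a\}$ or an arbitrary submonoid of $\Sigma^*$.

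\begin{lem}\label{lem:dec}
\begin{enumerate}[label=(\alph*)]
\item If $K$ is covered by finitely many patterns that occur in $L$, then $L$
satisfies every unboundedness predicate that $K$ satisfies. In particular, the
union of the products in a decomposition of $L$ is an approximant of $L$.
\item For each monoidal pattern $P$, there is an unboundedness predicate
satisfied by exactly those languages in which $P$ occurs.
\item From a regular approximant of $L$, one can compute a regular monoidal
decomposition of $L$.
\end{enumerate}
\end{lem}

Merely having a monoidal decomposition is a weak property. Every submonoid has
one, however complicated it is. The situation changes when we interleave two
copies of $L$. Let $w\mapsto\bar w$ rename $\Sigma$ to a disjoint alphabet, and
let $\$,\sa,\se$ be new letters. We define $\widehat L$ as the set of all words
\[ u_0\bar v_0\;\$\;u_1\sa\bar v_1\se\;\cdots\;u_m\sa\bar v_m\se\;\$\;
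u_{m+1}\bar v_{m+1} \]
with $m\ge0$, $u_0\cdots u_{m+1}\in L$, and $v_0\cdots v_{m+1}\in L$.

\begin{thm}\label{thm:char}
A language $L$ has a regular approximant if and only if $\widehat L$ has a
monoidal decomposition. If this decomposition has size $s$, then some
approximant of $L$ is accepted by a nondeterministic automaton with at most
$s\cdot4^s$ states.
\end{thm}

Amalgamation provides monoidal decompositions, which leads to the following.

\begin{thm}\label{thm:trio}
Let $\cC$ be an intersection-closed full trio that supports amalgamation. Then
every language in $\cC$ has a regular approximant. Regular approximants are
computable for $\cC$ if and only if emptiness is decidable for $\cC$ and, given
$L$ in $\cC$, one can compute an upper bound on the least size of a monoidal
decomposition of $L$.
\end{thm}

The VAS languages are one such class. Our last result shows that the condition
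on sizes cannot be dropped, and that Theorem~\ref{thm:main} has no context-free
analogue for input languages.

\begin{thm}\label{thm:limits}
\begin{enumerate}[label=(\alph*)]
\item There is an intersection-closed full trio with effective amalgamation and
decidable emptiness for which regular approximants are not computable.
\item Some input language of a PVAS has no context-free approximant. Moreover,
some one-dimensional unboundedness predicate is decidable for context-free
languages and undecidable for input languages of PVAS.
\end{enumerate}
\end{thm}

\section{Applications}\label{sec:appl}

\subparagraph*{Atomic recursive procedures}
Consider a PVAS that reads letters only while its stack is empty. This is a VAS
that may call recursive procedures on its counters between visible actions. Its
input language is effectively a stack language: Instead of reading a letter,
push it as a new stack symbol. When the original run ends, enter the
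distinguished state and pop the new symbols. Thus Theorem~\ref{thm:main}
applies to these systems, and in particular to all VAS languages. The latter
are also branch languages, using rules with $r\le1$.

Stack languages go strictly beyond VAS languages. Let $A$ be the Ackermannian
function $F_\omega$ of the fast-growing hierarchy. By~\cite{LPSS}, a PVAS can
\emph{weakly compute} $A$: On input $n$, the largest value it can return in a
counter is $A(n)$. Hence $K=\{a^nb^m\mid m\le A(n)\}$ is a stack language. If
$K$ were a VAS language, then the finite languages $K\cap a^nb^*$ would have
VAS of fixed dimension and size $O(n)$. In fixed dimension, downward closures
of VAS languages are computable in primitive recursive time~\cite{LS19}, so $A$
would be primitive recursive.

\subparagraph*{Factors of stacks and branches}
Section~4 of~\cite{CHZ} shows that the two properties below are unboundedness
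predicates, decides them for regular languages, and computes the bound in that
case. Theorem~\ref{thm:main} therefore yields:

\begin{cor}
Let $\cC$ be a full trio with decidable emptiness. Given a stack or branch
language $L$ and $K\subseteq\Sigma^+$ from $\cC$, one can decide
\begin{enumerate}[label=(\alph*)]
\item whether words of $L$ contain arbitrarily many disjoint factors from $K$,
and if not, compute a bound on their number;
\item whether $K^*\subseteq F(L)$, and in particular whether $F(L)=\Sigma^*$.
\end{enumerate}
\end{cor}

For input languages, both problems are undecidable already for one-counter
automata~\cite{CHZ}.

\subparagraph*{All predicates at once}
We can also compare two languages with respect to all unboundedness predicates,
including the undecidable ones.

\begin{cor}
Given stack or branch languages $K$ and $L$, it is decidable whether $L$
satisfies every unboundedness predicate that $K$ satisfies.
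\end{cor}

\begin{proof}
Compute a regular monoidal decomposition of $K$ and a regular approximant $R$
of $L$. By Lemma~\ref{lem:dec}(a,b), the condition holds if and only if each
pattern $(A_1,\ldots,A_k)$ of the decomposition occurs in $L$, or equivalently
in $R$. This means that $A_1\#\cdots\#A_k$ is included in the effectively
regular language $\{w_1\#\cdots\#w_k\mid(w_1,\ldots,w_k)\in F_k(R)\}$, where
$\#$ is a new letter.
\end{proof}

\subparagraph*{Iteration}
Let $K\subseteq\Sigma^*$ and $\#\notin\Sigma$. Suppose $L=\#(K\#)^*$ has a
regular approximant, and hence a regular monoidal decomposition. Let $Y$ be the
union of the monoids in it. If $w\in K$, then for large $N$, the word
$\#(w\#)^N$ has more disjoint occurrences of $\#w\#$ than any pattern has
entries, so $\#w\#\in F(Y)$. Since also $Y\subseteq F(L)$, we get
$K=\{w\in\Sigma^*\mid\#w\#\in F(Y)\}$, which is regular. Taking
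$K=\{a^nb^n\mid n\in\N\}$, we see that Theorem~\ref{thm:trio} fails without
closure under intersection. We also obtain:

\begin{cor}
If an intersection-closed full trio supports amalgamation and is closed under
Kleene star, then all its languages are regular.
\end{cor}

\section{Proof of the main result}\label{sec:proof}

We prove a more general statement about Petri nets with infinitely many
transitions, a variant of the well-structured VAS of~\cite{BLSreach}. A
\emph{well-structured net} has places $1,\ldots,d$, a countable set $T$ of
transitions with a wqo $\sqsubseteq$, maps $\Pre,\Post\colon T\to\N^d$, a
labeling $h\colon T\to\Sigma_\eps$, and an initial and a final marking in
$\N^d$. We require that $t\sqsubseteq t'$ implies $h(t)=h(t')$, and that for
each $t$, the set
\[ D_t=\{(\Pre(t')-\Pre(t),\ \Post(t')-\Post(t))\mid t\sqsubseteq t'\} \]
is a submonoid of $\N^d\times\N^d$. The steps of the net are
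$\Pre(t)+z\trans{t}\Post(t)+z$ for $z\in\N^d$. A run is \emph{accepting} if it
leads from the initial to the final marking, and the language consists of the
labels of accepting runs. The net is \emph{effective} if $T$ and $\sqsubseteq$
are recursively enumerable and $\Pre,\Post,h$ are computable. An ordinary Petri
net is the case where $T$ is finite and $\sqsubseteq$ is equality.

\begin{thm}\label{thm:nets}
The language $L$ of a well-structured net has a regular monoidal decomposition.
Given an effective net, one can compute such a decomposition using an oracle
that decides $L\subseteq R$ for regular $R$.
\end{thm}

We first prove Lemma~\ref{lem:dec} and derive Theorem~\ref{thm:main}. The rest
of the section then establishes Theorem~\ref{thm:nets}.

\subparagraph*{Proof of Lemma~\ref{lem:dec}}
Part (a) is the argument of~\cite[Section~5]{CHZ}. Suppose $K$ satisfies $\pP$.
The case $K=\emptyset$ follows from (U1). Otherwise, by (U1) and (U2), the
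product of one of the patterns $(A_1,\ldots,A_k)$ satisfies $\pP$. By (U3),
$\pP$ holds for some set $F_{n_1}(A_1)\times\cdots\times F_{n_k}(A_k)$. This
set is included in $F_n(L)$, because the pattern occurs in $L$. Now apply (U1).

For (b), let $P=(A_1,\ldots,A_n)$. Say that a set $S$ of tuples
\emph{dominates} a tuple $x$ if $x$ is componentwise a factor of a member of
$S$. Let $\pP(S)$ state that $S$ dominates every
$x\in A_1\times\cdots\times A_n$. Then $\pP(F_n(L))$ holds if and only if $P$
occurs in $L$, and (U1) is clear. For $x,y\in A_1\times\cdots\times A_n$, let
$xy$ be obtained by concatenating in the monoid entries and keeping the letter
entries. If $S$ does not dominate $x$ and $S'$ does not dominate $y$, then
$S\cup S'$ does not dominate $xy$. This gives (U2).

For (U3), suppose $P$ occurs in $L_1\cdots L_k$ and let
$x\in A_1\times\cdots\times A_n$. Then $x^k\in F_n(\{w_1\cdots w_k\})$ for some
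$w_l\in L_l$. There are only $k-1$ borders between the $w_l$. Hence, in each
monoid entry, one of the $k$ copies of $x_i$ lies inside a single $w_l$. It
follows that $x$ belongs to one of the finitely many sets
$F_{n_1}(L_1)\times\cdots\times F_{n_k}(L_k)$ with $n_1+\cdots+n_k=n$. So $\pP$
holds for their union, and by (U2), for one of them.

For (c), take an automaton for the approximant $R$, and let $M_q$ be the monoid
of words read on closed walks at the state $q$. Each accepting path
$q_0\trans{a_1}\cdots\trans{a_m}q_m$ without repeated states yields the pattern
$(M_{q_0},\{a_1\},M_{q_1},\ldots,\{a_m\},M_{q_m})$. These finitely many
patterns cover $R\supseteq L$ and occur in $R$. By (b), they occur in $L$.
\qed

\subparagraph*{Proof of Theorem~\ref{thm:main}}
A \emph{presentation} of $S\subseteq\N^k$ consists of a decidable set $\Theta$,
a decidable wqo $\sqsubseteq$ on $\Theta$, and a computable surjection
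$\nu\colon\Theta\to S$ such that each set
$\{\nu(\theta')-\nu(\theta)\mid\theta\sqsubseteq\theta'\}$ is a submonoid of
$\N^k$.

\begin{fact}[{\cite[Section~3]{LPSS}, \cite[Section~3]{BLSgap}}]\label{fact:pres}
One can compute presentations of the following sets.
\begin{enumerate}[label=(\alph*)]
\item For states $p,p'$ of a PVAS, the set $S_{p,p'}$ of all $(x,y)$ such that
some run leads from $(p,\eps,x)$ to $(p',\eps,y)$.
\item For a state $p$ of a BVAS, the set $S_p$ of all $x$ such that $(p,x)$ is
the root configuration of a run.
\end{enumerate}
\end{fact}

In (a), the sequences of counter updates along rule sequences from $(p,\eps)$
to $(p',\eps)$ are generated by a context-free grammar. Here $\Theta$ is the
set of its \emph{flow trees}, that is, derivation trees annotated with counter
values. In (b), $\Theta$ is the set of runs with root state $p$. In both cases,
$\nu$ returns the counter values at the root. The cited papers define
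$\sqsubseteq$ by recursion on trees, so that it is decidable and $\nu$ is
monotone. They prove that it is a wqo, and that for
$\theta\sqsubseteq\theta_1,\theta_2$, there is $\theta_3\sqsupseteq\theta$ with
$\nu(\theta_3)=\nu(\theta_1)+\nu(\theta_2)-\nu(\theta)$.

Consider a counter automaton with finitely many edges $(p,a,S,p')$, where
$S\subseteq\N^d\times\N^d$ is given by a presentation. Such an edge reads
$a\in\Sigma_\eps$ and changes the counters from $x+z$ to $y+z$, for any
$(x,y)\in S$ and $z\in\N^d$. Singletons $S$ provide ordinary counter updates.
This automaton is an effective well-structured net: Add one place per state,
and let $T$ be the disjoint union of the sets $\Theta$ of all edges. We show
that such automata accept both kinds of languages.

For a BVAS, the automaton holds the configuration of the current node of the
branch. It begins, with zero counters, by executing a rule with $r=0$. For each
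rule $(q_1\cdots q_r,a,\delta,q)$ and each $i\in[1,r]$, it has a path of edges
from $q_i$ to $q$. This path silently applies $\{0\}\times S_{q_l}$ for every
$l\ne i$, and then adds $\delta$ while reading $a$. The automaton accepts in
$(q_f,0)$.

For a PVAS, the automaton has two halves, each with a state and $d$ counters.
They start in $(q_0,0)$ and $(q_f,0)$, respectively. Silent edges apply a
relation $S_{p,p'}$ forwards in the first half, or backwards in the second
half. To read a stack symbol $\gamma$, the automaton applies a rule pushing
$\gamma$ forwards in the first half and a rule popping $\gamma$ backwards in
the second half. A run from the empty stack to the stack $w$ consists of the
pushes of the letters of $w$, separated by runs as in
Fact~\ref{fact:pres}(a). The symmetric statement holds for runs that empty the
stack. Hence, after reading $w$, the halves can be in $(p,x)$ and $(p',x')$ if
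and only if
\[ (q_0,\eps,0)\to^*(p,w,x)\quad\text{and}\quad(p',w,x')\to^*(q_f,\eps,0). \]
When both halves are in the distinguished state $q$, the automaton may enter a
final state. There it decrements corresponding counters of the two halves
together, and it accepts with all counters zero. This checks $x=x'$, so the
automaton accepts the stack language at $q$.

It remains to implement the oracle. Take a complete deterministic automaton for
$R$. A BVAS can guess a branch in its states and verify that this automaton
rejects it. A PVAS can keep in its control the state that the automaton reaches
on the current stack, by saving the previous state with each pushed symbol. It
can then insist on visiting $q$ with a rejected stack. In both cases,
$L\subseteq R$ holds if and only if the modified system has no accepting run,
which is decidable by Theorem~\ref{thm:reach}. Now Theorem~\ref{thm:nets} and
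Lemma~\ref{lem:dec}(a) yield a regular approximant. \qed

\subparagraph*{Extensions}
We turn to Theorem~\ref{thm:nets}. Fix a well-structured net with language $L$
and consider an accepting run
$\rho\colon c_0\trans{t_1}c_1\cdots\trans{t_n}c_n$. For $j\in[1,n]$, the set
\[ E_j=D_{t_j}+\{(z,z)\mid z\in\N^d\} \]
is a monoid. For each $(y,x)\in E_j$, some transition labeled $h(t_j)$ leads
from $c_{j-1}+y$ to $c_j+x$. An \emph{extension} of $\rho$ is a family of runs
\[ c_j+x_j\trans{\alpha_j}c_j+e_j\trans{\beta_j}c_j+y_j\qquad(j\in[0,n]) \]
with $\alpha_j,\beta_j\in T^*$ and $x_j,e_j,y_j\in\N^d$, such that $x_0=y_n=0$
and $(y_{j-1},x_j)\in E_j$ for $j\in[1,n]$. These runs can be joined into an
accepting run. Hence the \emph{word} of the extension,
$h(\alpha_0\beta_0\,t_1\,\alpha_1\beta_1\cdots t_n\,\alpha_n\beta_n)$, belongs
to $L$.

\begin{lem}\label{lem:basis}
There are finitely many accepting runs such that every word of $L$ is the word
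of an extension of one of them.
\end{lem}

\begin{proof}
Encode the step $\Pre(t)+z\trans{t}\Post(t)+z$ by the letter
$(t,z)\in T\times\N^d$. By the lemmas of Dickson and Higman, there are finitely
many accepting runs such that each accepting run $\rho'$ embeds one of them,
say $\rho$. The image of the $j$-th step of $\rho$ leads from $c_{j-1}+y_{j-1}$
to $c_j+x_j$ for some $(y_{j-1},x_j)\in E_j$. Let $\beta_0,\ldots,\beta_n$ be
the parts of $\rho'$ before, between, and after these images. Put $x_0=y_n=0$,
$\alpha_j=\eps$, and $e_j=x_j$.
\end{proof}

Two extensions of $\rho$ have a \emph{sum}. Omitting the index, its $j$-th run
is
\begin{equation}\label{eq:sum}
c+x+x'\trans{\alpha}c+e+x'\trans{\alpha'}c+e+e'
\trans{\beta}c+y+e'\trans{\beta'}c+y+y',
\end{equation}
with middle vector $e+e'$. The sum is an extension, because the $E_j$ are
monoids.

\subparagraph*{Certificates}
Given an extension of $\rho$, let $Z_j$ be the set of places on which $e_j$
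vanishes. We call the extension a \emph{certificate} if $x_j$ and $y_j$ vanish
on $Z_j$ for all $j$. In this case, we define finite automata $\cA_j$. The
states of $\cA_j$ are the restrictions to $Z_j$ of the markings on the $j$-th
run. Each step $m\trans{t}m'$ of that run contributes its own edge from
$m|_{Z_j}$ to $m'|_{Z_j}$, which carries $t$ and reads $h(t)$. The $j$-th run
is then a closed walk at the state $c_j|_{Z_j}$ that uses each edge once. Let
$M_j$ be the monoid of words read on closed walks at this state. The
\emph{pattern of the certificate} is
\[ (M_0,\{h(t_1)\},M_1,\ldots,\{h(t_n)\},M_n). \]
It is regular and monoidal, as $\{\eps\}$ is a monoid.

\begin{lem}\label{lem:sound}
The pattern of every certificate occurs in $L$.
\end{lem}

\begin{proof}
For each $j$, let $\gamma_j$ be a closed walk at $c_j|_{Z_j}$ in $\cA_j$.
Choose $\ell$ larger than the length of every $\gamma_j$. Give each edge of
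$\cA_j$ the multiplicity $\ell$ minus its number of uses in $\gamma_j$. These
multiplicities are positive, and in-degree equals out-degree at every state.
By Euler's theorem, some closed walk $\gamma'_j$ at $c_j|_{Z_j}$ has exactly
these multiplicities. Let $\tau_j\in T^*$ be the sequence of transitions along
$\gamma_j\gamma'_j$. This walk uses each edge $\ell$ times, so the effect of
$\tau_j$ is $\ell(y_j-x_j)$.

For large $N$, each $\tau_j$ can be fired from $c_j+Ne_j+\ell x_j$. Indeed, on
$Z_j$, the marking always agrees with the current state of $\cA_j$, and this
state has enough tokens for the transition of each outgoing edge. Every other
place starts with at least $N$ tokens, and $\tau_j$ does not depend on $N$.
Using one $N$ for all $j$, we obtain runs
\[ c_j+(N+\ell)x_j\trans{\alpha_j^N}c_j+Ne_j+\ell x_j
\trans{\tau_j}c_j+Ne_j+\ell y_j\trans{\beta_j^N}c_j+(N+\ell)y_j. \]
They form an extension, since $(N+\ell)(y_{j-1},x_j)\in E_j$. Its word lies in
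$L$ and contains the labels of $\gamma_0,t_1,\gamma_1,\ldots,t_n,\gamma_n$ as
disjoint factors, in this order.
\end{proof}

\begin{lem}\label{lem:complete}
Every accepting run $\rho$ has a certificate whose pattern covers the words of
all extensions of $\rho$.
\end{lem}

\begin{proof}
Let $\Omega_j$ be the set of markings that lie on the $j$-th run of some
extension of $\rho$, and let $B_j$ be the set of places bounded on $\Omega_j$.
In every extension, $x_j,e_j,y_j$ vanish on $B_j$, since we can add the
extension to itself arbitrarily often.

We claim that for each place $p\notin B_j$, some extension has $e_j(p)>0$. By
Dickson's lemma, there are $m,m'\in\Omega_j$ with $z=m'-m\ge0$ and $z(p)>0$.
Take two extensions whose $j$-th runs are, omitting the index,
\[ c+x\trans{\lambda}m\trans{\mu}c+y\qquad\text{and}\qquad
c+x'\trans{\lambda'}m'\trans{\mu'}c+y'. \]
In their sum, replace the $j$-th run by
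\[ c+x+x'\trans{\lambda'}m+z+x\trans{\mu}c+(x+y+z)
\trans{\lambda}m'+y\trans{\mu'}c+y+y'. \]
The endpoints are unchanged, so this is an extension with middle vector
$x+y+z$. This proves the claim.

The \emph{$j$-trace} of an extension is the set of triples
$(m|_{B_j},h(t),m'|_{B_j})$ for the steps $m\trans{t}m'$ of its $j$-th run.
Although $T$ may be infinite, only finitely many triples arise over all
extensions. The $j$-trace of a sum is the union of the $j$-traces, because the
shifts in~\eqref{eq:sum} vanish on $B_j$.

For every $j$, pick an extension as in the claim for each $p\notin B_j$, and an
extension exhibiting each triple that arises. Take the sum of all these and of
the trivial extension. In this sum, $Z_j=B_j$ for all $j$, so it is a
certificate. Its automaton $\cA_j$ has an edge for every triple that arises.
Therefore, the $j$-th run of any extension of $\rho$ restricts to a closed walk
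at $c_j|_{B_j}$ in $\cA_j$, and its label belongs to $M_j$.
\end{proof}

\subparagraph*{Proof of Theorem~\ref{thm:nets}}
By Lemmas~\ref{lem:basis} and~\ref{lem:complete}, the patterns of finitely many
certificates cover $L$. By Lemma~\ref{lem:sound}, any such finite set of
patterns is a decomposition. For an effective net, the accepting runs and their
sets $E_j$ are recursively enumerable, and hence so are the certificates.
Starting from the empty set, we collect their patterns until the oracle
confirms that they cover $L$. \qed

\section{Proof of the characterization}\label{sec:char}

We first derive Theorem~\ref{thm:trio} from Theorem~\ref{thm:char} and then
prove the latter.

\subparagraph*{Proof of Theorem~\ref{thm:trio}}
The language of an amalgamation system has a monoidal decomposition, given by
the gap languages of~\cite{ASSZ}. Indeed, let $\rho$ be a run with sequence
$a_1,\ldots,a_n$. Let $M_i$ consist of $\eps$ and all $G_i(f)$ for admissible
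embeddings $f$ of $\rho$. By amalgamation, $M_i$ is a monoid. Given words
$w_i\in M_i$, we can successively amalgamate embeddings witnessing the
non-empty ones. This yields a run with $w_i$ inside the $i$-th gap for every
$i$. Thus $(M_0,\{a_1\},M_1,\ldots,\{a_n\},M_n)$ occurs in the language. The
patterns of a finite basis of the wqo cover the language.

For $L$ in $\cC$, the language $\widehat L$ is effectively in $\cC$, because it
is the intersection of a regular language and two inverse morphic images of
$L$. By Theorem~\ref{thm:char}, $L$ has a regular approximant.

If regular approximants are computable, then Lemma~\ref{lem:dec}(c) computes a
monoidal decomposition. This gives a bound on the size, and it decides
emptiness, as only the empty language has the empty decomposition. Conversely,
compute a bound $s$ for $\widehat L$. Let $R$ be the intersection of all
languages that include $L$ and have an automaton with at most $s\cdot4^s$
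states. We can compute $R$ using emptiness tests. By Theorem~\ref{thm:char},
$R$ lies between $L$ and an approximant of $L$. By (U1), it is an approximant
itself. \qed

\subparagraph*{From approximants to decompositions}
We begin the proof of Theorem~\ref{thm:char} with the easy direction. Suppose
$L$ has a regular approximant. By Lemma~\ref{lem:dec}(c), it has a regular
decomposition. Let $R$ be the union of its products. For some $k$, each word of
$R$ can be turned into a word of $L$ by inserting at most $k$ factors. Hence
each word of the regular language $\widehat R\supseteq\widehat L$ can be turned
into a word of $\widehat L$ by inserting at most $2k$ factors. Of $2k+1$
consecutive copies of a word, one survives these insertions intact. Therefore,
every monoidal pattern that occurs in $\widehat R$ also occurs in $\widehat L$.
Being regular, $\widehat R$ has a monoidal decomposition, and this is also a
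decomposition of $\widehat L$.

\subparagraph*{Maximal patterns}
For the other direction, let $\cD$ be a monoidal decomposition of $\widehat L$
of size $s$. We may assume $L\ne\emptyset$. Let $\pi_1$ be the morphism that
keeps only the letters of $\Sigma$, and let $\pi_2$ keep only the barred
letters and remove their bars. Then $\pi_1(\widehat L)=\pi_2(\widehat L)=L$.
Applying either morphism to $\cD$ yields a monoidal decomposition of $L$. Let
$\cM$ be the set of all $\pi_1(A)$ and $\pi_2(A)$ for monoid entries $A$ of
$\cD$, so that $|\cM|\le2s$.

As in symbolic dynamics, call $X\subseteq\Sigma^*$ \emph{irreducible} if
$X=F(X)\ne\emptyset$ and for all $x,y\in X$, there is a $z$ with $xzy\in X$.
For each monoid $M$, the set $F(M)$ is irreducible. Take a pattern of
$\pi_1(\cD)$ and replace each monoid $M$ by $F(M)$. The result still occurs in
$L$. Now enlarge its irreducible entries as far as possible, keeping them
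irreducible and keeping the pattern occurring in $L$. Both properties pass to
unions of chains, so Zorn's lemma provides a \emph{maximal} pattern. Doing this
for each pattern gives a decomposition of $L$ of size at most $s$.

Fix one of its patterns $(X_1,\ldots,X_n)$ and an irreducible entry $X=X_j$.
Call $M\in\cM$ \emph{exact} if $F(M)=X$. The following is the key step.

\begin{lem}\label{lem:rect}
For $u,v\in\Sigma^*$, we have $uv\in X$ if and only if some exact $M\in\cM$
contains a word ending in $u$ and a word beginning with $v$.
\end{lem}

\begin{proof}
For the ``if'' direction, concatenate the two words. For the converse, the idea
is to let two copies of a word take turns, each pausing only between $u$ and
$v$. Wherever a monoid of $\cD$ starts to read, one of the copies is pausing.

Suppose $uv\in X$. If $M\in\cM$ is not exact, then at least one of the
following holds.
\begin{enumerate}[label=(\arabic*)]
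\item There is a word $x^M\in X\setminus F(M)$.
\item There is a tuple $(y^M_1,\ldots,y^M_n)\notin F_n(L)$ with $y^M_j\in M$
and $y^M_i\in X_i$ for $i\ne j$.
\end{enumerate}
Indeed, if (1) fails, then $X\subsetneq F(M)$. By maximality, the pattern with
$F(M)$ in place of $X$ does not occur in $L$. Take a tuple witnessing this and
extend its $j$-th entry to a word of $M$.

Fix one such witness for each inexact $M$. By irreducibility, some $x\in X$
contains all the chosen words $x^M$ as factors. For $i\ne j$, choose
$z_i\in X_i$ as follows. If $X_i$ is a letter entry, $z_i$ is that letter.
Otherwise, $z_i$ contains $s$ disjoint occurrences of each chosen $y_i^M$.
Finally, by joining copies of $uv$ and $x$ alternately, we find
\[ z_j=u\,b_1\cdots b_s\,v\in X\qquad\text{with}\qquad
b_1,\ldots,b_s\in v\Sigma^*x\Sigma^*u. \]
Since $(z_1,\ldots,z_n)\in F_n(L)$, there is a word
$w=\alpha\,b_1\cdots b_s\,\beta\in L$ such that $z_1,\ldots,z_{j-1}$ occur
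disjointly and in order in $\alpha$, and $z_{j+1},\ldots,z_n$ do so in $\beta$.
Then $\widehat L$ contains
\[ \widehat w=\alpha\bar\alpha\;\$\;b_1\sa\bar b_1\se\;\cdots\;
b_s\sa\bar b_s\se\;\$\;\beta\bar\beta. \]
Write $\widehat w=g_1\cdots g_k$ with $g_i\in A_i$ for a pattern
$(A_1,\ldots,A_k)\in\cD$. This factorization has at most $s-1$ borders, so one
of the $s$ segments $b_r\sa\bar b_r\se$ lies inside a single $g=g_l$. As
$|g|\ge2$, the entry $A_l$ is a monoid. Thus all powers of $g$ belong to
$F(\widehat L)$.

This has two consequences. First, words of $\widehat L$ have only two letters
$\$$, so $g$ has none and lies between the two in $\widehat w$. Second, $\sa$
and $\se$ alternate in $gg$, so the first and the last of these letters in $g$
differ. Let $\pi=\pi_2$ if the first is $\sa$, and $\pi=\pi_1$ if the first is
$\se$. In both cases,
\[ \pi(g)=b_r\cdots b_{r'}\qquad\text{for some }r\le r'. \]
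Hence $M=\pi(A_l)\in\cM$ has a word that begins with $v$, contains $x$, and
ends in $u$.

It remains to show that $M$ is exact. Suppose it is not. Since $x\in F(M)$, its
witness is not of type (1), so it is a tuple as in (2). Put $w_i=\pi(g_i)$, so
that $w=w_1\cdots w_k$. Because $g$ lies between the two letters $\$$, the word
$\alpha$ is a prefix of $w_1\cdots w_{l-1}$ and $\beta$ is a suffix of
$w_{l+1}\cdots w_k$. For each $i\ne j$, some occurrence of $y_i^M$ within $z_i$
crosses none of the at most $s-1$ borders. It thus lies inside one of
$w_1,\ldots,w_{l-1}$ if $i<j$, and inside one of $w_{l+1},\ldots,w_k$ if $i>j$.
Moreover,
\[ (w_1,\ldots,w_{l-1},y_j^M,w_{l+1},\ldots,w_k)\in
\pi(A_1)\times\cdots\times\pi(A_k)\subseteq F_k(L). \]
Together, these facts give $(y_1^M,\ldots,y_n^M)\in F_n(L)$, contradicting (2).
\end{proof}

By Lemma~\ref{lem:rect}, the residual $\{v\mid uv\in X\}$ depends only on which
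exact monoids have a word ending in $u$. Hence $X$ has at most
$2^{|\cM|}\le4^s$ residuals. Every entry of our decomposition of $L$ is
therefore accepted by an automaton with at most $4^s$ states. The union of the
products has an automaton with at most $s\cdot4^s$ states, and it is an
approximant by Lemma~\ref{lem:dec}(a). This proves Theorem~\ref{thm:char}.

\appendix

\section{Approximants that cannot be computed}

We prove Theorem~\ref{thm:limits}(a), using two known results.
\begin{itemize}
\item A \emph{VAS with nested zero tests} has linearly ordered counters and may
test any initial segment of them for zero. Its language is effectively the
input language of a PVAS, so one can construct an effective amalgamation system
for it~\cite{AG,ASSZ}.
\item If the vertices of a finite graph of maximum degree at most $\Delta\ge1$
are partitioned into classes of size at least $2\Delta$, then some independent
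set meets every class~\cite{Haxell}.
\end{itemize}

\subparagraph*{The class}
Let $V$ be a VAS over $\Sigma$ and $\#\notin\Sigma$. If $L(V)=\Sigma^*$, put
$U_V=(\Sigma\cup\{\#\})^*$. Otherwise, let $z_V$ be the
length-lexicographically first word outside $L(V)$, and let $U_V$ consist of
the words over $\Sigma\cup\{\#\}$ without the factor $\#(z_V\#)^{|z_V|}$.
Since membership in $L(V)$ is decidable, we can search for $z_V$ up to any
given length.

A language in $\cC$ is described by VAS $V_1,\ldots,V_k$ and a finite automaton
with one input tape and $k$ output tapes. Each edge handles at most one letter
per tape. A path is \emph{valid} if its $i$-th output lies in $U_{V_i}$ for all
$i$. The language consists of the inputs of valid accepting paths. Product
constructions show that $\cC$ is an intersection-closed full trio. If we know
$z_{V_i}$, we can \emph{eliminate} tape $i$ by building an automaton for
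$U_{V_i}$ into the finite control.

The language $U_V$ is effectively in $\cC$, and it has every word as a factor
if and only if $L(V)=\Sigma^*$. The former is an unboundedness predicate that
is decidable for regular languages, and the latter is undecidable
(see~\cite[Section~4]{CHZ}). Hence regular approximants are not computable for
$\cC$.

\subparagraph*{Emptiness}
If the automaton has no accepting path, the language is empty. Otherwise, pick
such a path, say of length $\ell$. If some $z_{V_i}$ exists and has length at
most $\ell$, eliminate tape $i$ and start again. If not, the path is valid and
the language is non-empty.

\subparagraph*{Effective amalgamation}
We use induction on $k$. For $k=0$, the language is given by a finite
automaton. Let $k\ge1$ and $C=4k$. If some $z_{V_i}$ has length less than $2C$,
eliminate tape $i$. So assume there is no such $i$.

An \emph{$i$-block} of a path is an interval $(s,t]$ of positions, where $s$
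and $t$ are consecutive positions at which $\#$ is written on tape $i$. Its
\emph{content} is the word written on tape $i$ strictly between them. Divide
the $i$-blocks from left to right into \emph{groups} of $C$ blocks, ignoring an
incomplete group at the end. Call the path \emph{checked} if one can select a
block from every group of every tape such that any two selected blocks are
disjoint or nested, and every selected $i$-block has its content in $L(V_i)$.
Let $W$ be the set of inputs of checked accepting paths.

Every checked path is valid. Indeed, a forbidden factor on tape $i$ yields $2C$
consecutive blocks with content $z_{V_i}$, and these include a whole group.
Conversely, if no $z_{V_i}$ exists, then every path is checked. To see this,
join two blocks by an edge if they are neither disjoint nor nested. A block has
at most two neighbors on each other tape, so the degree is at most $2k$. An
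independent set meeting every group provides the selection.

The language $W$ is effectively accepted by a VAS with nested zero tests. It
guesses the path and the selection, and it keeps track of the groups in its
finite control. At most $k$ selected blocks are open at any time, and they can
be closed in the reverse order of opening. We use $k$ banks of counters. An
$i$-block at nesting depth $r$ simulates $V_i$ on its content in bank $r$. When
the block closes, we subtract the final marking of $V_i$ and test the banks
$r,\ldots,k$ for zero.

Now form the disjoint union of an effective system for $W$ and, for each $i$
such that $z_{V_i}$ exists, the system obtained inductively after eliminating
tape $i$. A finite disjoint union of amalgamation systems is an amalgamation
system. It is effective, uniformly in the description: To enumerate the runs of
the $i$-th part, first search for $z_{V_i}$, and tag each run with it. If no
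$z_{V_i}$ exists, then $W$ is the described language. Otherwise, $W$ is a
subset of that language and each other part accepts exactly that language.
\qed

\section{Input languages of pushdown VAS}

We prove Theorem~\ref{thm:limits}(b). Let $\#\notin\Sigma$. For
$H\subseteq\Sigma^*$, let $\pP_H$ state that the words of a language contain
arbitrarily many disjoint factors from $\#H\#$. This is a one-dimensional
unboundedness predicate~\cite[Section~4]{CHZ}.

\begin{lem}\label{lem:cf}
Given a context-free $R\subseteq(\Sigma\cup\{\#\})^*$, one can compute a
context-free $R^\circ\subseteq\Sigma^*$ such that for every $H$, the language
$R$ satisfies $\pP_H$ if and only if $R^\circ\cap H\ne\emptyset$.
\end{lem}

\begin{proof}
Assume $R\ne\emptyset$ and take a grammar without useless nonterminals. For
each nonterminal $A$, consider the derivations $A\Rightarrow^*uAv$ with
terminal words $u,v$. The words $u$ form an effectively context-free monoid
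included in $F(R)$, and so do the words $v$. Let $Y$ be the union of all these
monoids and put $R^\circ=\{w\in\Sigma^*\mid\#w\#\in F(Y)\}$. If $R^\circ$ meets
$H$, then taking powers shows that $R$ satisfies $\pP_H$.

Conversely, every derivation tree arises from one without repeated nonterminals
on a branch by inserting one derivation $A\Rightarrow^*uAv$ at each inner node.
So for some $k$, every word of $R$ is a concatenation of at most $k$ letters
and words from $Y$. If such a word has $k$ disjoint factors from $\#H\#$, then
one of them lies inside a word from $Y$.
\end{proof}

Let $K\subseteq\Sigma^*$ be a VAS language. Then $L_K=\#(K\#)^*$ is effectively
the input language of a PVAS. It keeps the sum of all counters on its stack,
which lets it verify the final marking before each restart. Clearly, $L_K$
satisfies $\pP_H$ if and only if $K\cap H\ne\emptyset$. If $R$ is a
context-free approximant of $L_K$, then singletons $H$ show that $K=R^\circ$.
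For $K=\{a^nb^nc^n\mid n\in\N\}$, this is impossible.

For the second statement, let $H=\{a^nb^{2^n}\mid n\in\N\}$. Whether a
context-free language meets $H$ is decidable: Intersect it with $a^*b^*$, apply
Parikh's theorem, and use the decidability of the first-order theory of
$(\N,+,n\mapsto2^n)$~\cite{Semenov}. By Lemma~\ref{lem:cf}, $\pP_H$ is
decidable for context-free languages. It remains to show that
$K\cap H\ne\emptyset$ is undecidable for VAS languages $K$.

We simulate a two-counter machine using weak doubling as in~\cite{HP}. Besides
places for the control, the net has places $x_1,x_2,z$ and primed copies of
them. Initially, these six places hold a single token, on $z$. Increments and
decrements of counter $i$ move a token between $z$ and $x_i$. A \emph{round}
reads $a$ and has two phases. The first moves any number of tokens from
unprimed places to their primed copies, and creates an extra token on $z'$ for
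each. The second moves any number of tokens from primed places back. Rounds may
be executed between any two instructions. A zero test of counter $i$ is
simulated by a round that moves no token out of $x_i$. After halting, the net
removes all tokens from the six places, reading one $b$ for each.

The sum $x_i+x_i'$ always equals the simulated value of counter $i$. Each round
at most doubles the number of tokens, and a zero test can double it only if
$x_i+x_i'=0$. Thus an accepting run on $a^nb^{2^n}$ simulates a halting
computation faithfully. Conversely, a halting computation yields such a run:
Begin with enough rounds to fill $z$, and move all tokens in every phase. Hence
the language of the net meets $H$ if and only if the machine halts. \qed

\end{document}
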